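# A short proof of the non-homogeneous local $Tb$ theorem for conical square functions on closed sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the local $Tb$ theorem of Martikainen, Mourgoglou and Vuorinen for conical square functions on an arbitrary closed set carrying a measure of polynomial growth. Its core is a Schur test together with a selection lemma for Lipschitz bumps. It uses no random lattices, martingales, suppressed operators, Carleson embedding or Calderón–Zygmund decomposition.

## 1. The theorem

Let $E\subset\mathbb R^n$ be closed and non-empty, and put $d(x)=\operatorname{dist}(x,E)$. A *ball* is a set $B(y,r)=\{z\in E:|z-y|\le r\}$ with a specified centre $y\in E$ and radius $r>0$. Fix $m>0$ and a positive Borel measure $\mu$ on $E$ with
$$\mu(B(y,r))\le C_0r^m\qquad(y\in E,\ r>0).$$
Let $\alpha,\beta\in(0,1]$, and let $S:(\mathbb R^n\setminus E)\times E\to\mathbb C$ be measurable with
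$$|S(x,z)|\le \frac{K_1}{|x-z|^{m+\alpha}},\qquad |S(x,z)-S(x,z')|\le \frac{K_2|z-z'|^\beta}{|x-z|^{m+\alpha+\beta}},$$
the second estimate holding when $|z-z'|\le|x-z|/2$. Put
$$\Gamma(y)=\{x\in\mathbb R^n\setminus E:|x-y|<2d(x)\},\qquad d\sigma(x)=d(x)^{-n}dx .$$
For a complex measure $\eta$ on $E$ write $\|\eta\|=|\eta|(E)$, and define
$$\Theta\eta(x)=d(x)^\alpha\int S(x,z)\,d\eta(z),\qquad \mathcal C\eta(y)=\|\Theta\eta\|_{L^2(\Gamma(y),\sigma)}.$$
The truncation $\mathcal C^r$ is defined with $\Gamma(y)\cap\{d\le r\}$ in place of $\Gamma(y)$. For a function $f$ we write $\Theta f=\Theta(f\mu)$ and $\mathcal Cf=\mathcal C(f\mu)$.

Call $B=B(y,r)$ *regular* if it is $(10,b)$-doubling and has $\kappa$-small boundary. This means that $\mu(10B)\le b\mu(B)$ and
$$\mu\{z:r(1-t)<|z-y|<r(1+t)\}\le\kappa t\,\mu(3B)\qquad(0\le t\le1).$$
As in [1], $b$ and $\kappa$ are large enough in terms of $n$. Any $b\ge2\cdot250^n$ and $\kappa\ge36$ will do.

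**Theorem A** (Martikainen–Mourgoglou–Vuorinen [1, Theorem 1.6]). *Let $C_1,C_2,s>0$ and $\varepsilon_0\in(0,1)$. Suppose that for every regular ball $B$, of radius $r$, there are a complex measure $\nu$ supported in $B$ and a set $U\subset B$ such that:*

1. *$\nu(B)=\mu(B)$ and $\|\nu\|\le C_1\mu(B)$;*
2. *$|\nu|(A)\le\|\nu\|/(16C_1)$ for every Borel set $A\subset B$ with $\mu(A)\le\varepsilon_0\mu(B)$;*
3. *$|\nu|(U)\le\|\nu\|/(16C_1)$;*
4. *$\sup_{\lambda>0}\lambda^s\mu\{y\in B\setminus U:\mathcal C^r\nu(y)>\lambda\}\le C_2\|\nu\|$.*

*Then $\mathcal C$ is bounded on $L^p(\mu)$ for every $1<p<\infty$, with a bound depending only on $p$ and the constants above.*

### Previous proofs

The proof in [1] follows the method that the same authors introduced in [2]. Earlier non-homogeneous results for square functions are in [3, 4, 5].

Its main step is a big pieces $Tb$ theorem in the style of Nazarov, Treil and Volberg [6]. That step uses suppression, random metric dyadic cubes, good and bad cubes, adapted martingales and Carleson embedding. Stopping times transfer the result from $|\nu|$ to $\mu$. A non-doubling Calderón–Zygmund decomposition converts it into a weak $(1,1)$ bound. Tolsa's good-$\lambda$ method [7] and a geometric estimate for cones then finish the proof.

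I know of no other proof of Theorem A. The recent related theorems for singular integrals [8, 9] also rely on suppression and probabilistic arguments.

### What is new

We keep the outer scheme of [1, 2]: find a big piece of each regular ball, then apply a good-$\lambda$ argument. We replace the whole construction of the big piece by two elementary observations.

* Subtract from the kernel a multiple of a positive function *with the same decay*, so that the difference has mean zero. The multiple is bounded whatever the underlying measure is, and the Schur test handles the difference (Lemma 1).
* The test measure need not be accretive at every scale. It suffices that its smooth averages fail to be accretive at *boundedly many* scales. This holds on a large set (Lemma 2).

Applied to the measure $\mu|_B+|\nu|+|\eta|$, these observations compare $\mathcal C^r\eta$ with $\mathcal C^r\nu$ pointwise, for an arbitrary measure $\eta$. No separate weak $(1,1)$ theory is needed. We also give a short new proof of the cone estimate (Lemma 4).

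The argument works under a weaker hypothesis involving one level set. Testing at a single level also appears, for singular integrals, in [9].

**Theorem B.** *Let $C_1,L>0$ and $\varepsilon,\tau\in(0,1)$. Suppose that every regular ball $B$, of radius $r$, supports a complex measure $\nu$ with $\nu(B)=\mu(B)$, $\|\nu\|\le C_1\mu(B)$, and*
$$|\nu|\big(A\cup\{y\in B:\mathcal C^r\nu(y)>L\}\big)\le(1-\tau)\mu(B)\tag{T}$$
*for every Borel set $A\subset B$ with $\mu(A)\le\varepsilon\mu(B)$. Then $\mathcal C$ is bounded on $L^p(\mu)$ for every $1<p<\infty$, with a bound depending only on $p$ and the constants above.*

*Theorem B implies Theorem A.* Take $\varepsilon=\varepsilon_0/2$ and $L^s=2C_1C_2/\varepsilon_0$. If $\mu(A)\le\varepsilon\mu(B)$, then by hypotheses 1 and 4 the set $A\cup\{y\in B\setminus U:\mathcal C^r\nu(y)>L\}$ lies in a Borel set $A'\subset B$ with $\mu(A')\le\varepsilon_0\mu(B)$. The left side of (T) is therefore at most $|\nu|(A')+|\nu|(U)\le\mu(B)/8$. ∎

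The rest of the paper proves Theorem B.

## 2. Conventions and kernel estimates

Implicit constants depend only on the constants in the setting and in Theorem B. Decreasing $\beta$ preserves the kernel hypothesis, so we assume $\beta<\alpha$. We write $\langle\psi,\eta\rangle=\int\psi\,d\eta$. By Fatou's lemma, $\mathcal C\eta$ and $\mathcal C^r\eta$ are lower semicontinuous on $E$.

Let $M\eta(y)$ be the least $C\in[0,\infty]$ such that $|\eta|(B(y,r))\le C\mu(B(y,r))$ for all $r>0$, and let $Mf=M(f\mu)$. Beyond basic measure theory, we use only two textbook facts [10, Chapter 2].

* **The centred maximal theorem.** We have $\mu\{M\eta>t\}\lesssim\|\eta\|/t$, and $M$ is bounded on $L^p(\mu)$ for $p>1$. For Lebesgue measure on the line, the weak inequality holds with constant $3$.
* **The $5r$-covering lemma.** A family of Euclidean balls with bounded radii has a countable disjoint subfamily whose fivefold dilates cover its union.

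For $k\in\mathbb Z$ put
$$w_k(y,z)=\frac{2^{k\alpha}}{(2^k+|y-z|)^{m+\alpha}},\qquad v_k(y,z)=(1+2^{-k}|y-z|)^\beta\, w_k(y,z).$$
Then $w_k\le v_k$. Since $\beta<\alpha$, summing over dyadic annuli gives
$$\int v_k(y,z)\,d|\eta|(z)\lesssim M\eta(y),\qquad \int v_k(y,z)\,d\mu(z)\lesssim1\qquad(y\in E).\tag{1}$$

Slice the cone into the sets $W_k(y)=\{x\in\Gamma(y):2^{k-1}<d(x)\le2^k\}$. Each lies within distance $2^{k+1}$ of $y$, so
$$\sigma(W_k(y))\lesssim1.\tag{2}$$

Call $\psi:E\to\mathbb C$ *adapted to $(y,k)$* if, for all $z,z'\in E$,
$$|\psi(z)|\lesssim w_k(y,z),\qquad|\psi(z)-\psi(z')|\lesssim(2^{-k}|z-z'|)^\beta\big(w_k(y,z)+w_k(y,z')\big).$$
When $|z-z'|>2^{k-2}$, the second estimate follows from the first.

If $x\in W_k(y)$ and $z\in E$, then $2^k+|y-z|\le4d(x)+|x-z|\le5|x-z|$. Also $2^{k-2}\le|x-z|/2$. Hence
$$S_x:=d(x)^\alpha S(x,\cdot)\ \text{ is adapted to }(y,k)\text{ whenever }x\in W_k(y).\tag{3}$$

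Since $\Theta\eta(x)=\langle S_x,\eta\rangle$ and $w_k\le2^{-km}$, estimates (1)–(3) give
$$\sup_{\Gamma(y)}|\Theta\eta|\lesssim M\eta(y),\qquad\|\Theta\eta\|_{L^2(\Gamma(y)\cap\{d>r\},\sigma)}\lesssim r^{-m}\|\eta\|.\tag{4}$$
Moreover,
$$|\eta|(B(y,r))=0\quad\Longrightarrow\quad\mathcal C^r\eta(y)\lesssim\min\{M\eta(y),\ r^{-m}\|\eta\|\}.\tag{5}$$
Indeed, on $W_k(y)$ we then have
$$|\Theta\eta|\lesssim2^{k\alpha}\int_{|z-y|>r}\frac{d|\eta|(z)}{|z-y|^{m+\alpha}}\lesssim(2^k/r)^\alpha\min\{M\eta(y),\ r^{-m}\|\eta\|\},$$
and we sum over $2^{k-1}<r$ using (2).

## 3. Two lemmas

The first lemma is the classical almost orthogonality argument. It requires growth of the measure $\rho$ only at the vertices of the cones.

**Lemma 1.** *Let $\rho$ be a finite positive measure on $E$, and let $F\subset E$ be a bounded Borel set on which $M\rho\le\Lambda$. Let $\psi_{x,y}$, for $y\in F$ and $x\in\Gamma(y)$, be a jointly measurable family of functions. Assume that $\langle\psi_{x,y},\rho\rangle=0$, and that $\psi_{x,y}$ is adapted to $(y,k)$ when $x\in W_k(y)$. Then every complex measure $\eta$ with $|\eta|\le\rho$ satisfies*
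$$\int_F\int_{\Gamma(y)}|\langle\psi_{x,y},\eta\rangle|^2\,d\sigma(x)\,d\mu(y)\lesssim\Lambda\|\rho\|.$$

*Proof.* Write $\xi=(x,y)$ and $d\xi=d\sigma(x)\,d\mu(y)$, and say that $\xi$ has scale $k$ if $x\in W_k(y)$. Let $K(\xi,\xi')=|\int\psi_\xi\overline{\psi_{\xi'}}\,d\rho|$, which is symmetric.

Suppose that $\xi=(x,y)$ and $\xi'=(x',y')$ have scales $k\ge k'$. Since $\psi_{\xi'}$ has mean zero,
$$K(\xi,\xi')\le\int|\psi_\xi(z)-\psi_\xi(y')|\,|\psi_{\xi'}(z)|\,d\rho(z)\lesssim2^{-(k-k')\beta}I(y,y'),$$
where
$$I(y,y')=\int v_k(y,z)\,v_{k'}(y',z)\,d\rho(z)+\Lambda\,v_k(y,y').$$
Here we used $(2^{-k}|z-y'|)^\beta w_{k'}(y',z)\le2^{-(k-k')\beta}v_{k'}(y',z)$, and (1) at the point $y'\in F$.

By Fubini's theorem and (1), integrating in $\mu$ first,
$$\sup_{y'\in F}\int_FI(y,y')\,d\mu(y)+\sup_{y\in F}\int_FI(y,y')\,d\mu(y')\lesssim\Lambda .$$
Using (2) and summing over scales, we get $\sup_\xi\int K(\xi,\xi')\,d\xi'\lesssim\Lambda$.

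Now let $h(\xi)$ be bounded and supported on finitely many scales, and put $\Psi=\int h(\xi)\psi_\xi\,d\xi$. Since $2|h(\xi)h(\xi')|\le|h(\xi)|^2+|h(\xi')|^2$,
$$\|\Psi\|_{L^2(\rho)}^2\le\iint K(\xi,\xi')\,|h(\xi)h(\xi')|\,d\xi\,d\xi'\lesssim\Lambda\|h\|_2^2.$$
Therefore
$$\Big|\int h(\xi)\langle\psi_\xi,\eta\rangle\,d\xi\Big|\le\int|\Psi|\,d\rho\lesssim(\Lambda\|\rho\|)^{1/2}\|h\|_2,$$
and the lemma follows by duality. ∎

We use the standard half-open dyadic cubes of $\mathbb R^n$ to index bump functions. For such a cube $Q$, of side $\ell(Q)$, let
$$\phi_Q(z)=\big(1-\operatorname{dist}(z,Q)/\ell(Q)\big)_+ .$$
This function is $\ell(Q)^{-1}$-Lipschitz, and $1_Q\le\phi_Q\le1_{3Q}$.

**Lemma 2.** *Let $\omega$ be a finite real measure on $\mathbb R^n$, with positive part $\omega^+$. Call a dyadic cube $Q$ negative if $\langle\phi_Q,\omega\rangle<0$. For $N\ge1$, let $H$ be the set of points lying in at most $N$ negative cubes. Then*
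$$\omega(\mathbb R^n)\le\omega^+(H)+\frac{c_n}{N}\|\omega^+\|,$$
*where $c_n$ depends only on $n$.*

*Proof.* It suffices to prove this with $H$ defined by a finite family of negative cubes. Indeed, as finite families increase to the whole family, the corresponding sets decrease to $H$.

List the finite family as $Q_1,\dots,Q_J$ in order of non-increasing size, and put $h_j=\sum_{i\le j}\phi_{Q_i}$, with $h_0=0$. The bumps of any one side length $\ell$ have overlap at most $3^n$, so their sum is $(2\cdot3^n/\ell)$-Lipschitz. Summing over dyadic $\ell\ge\ell(Q_j)$ shows that $h_j$ is $(4\cdot3^n/\ell(Q_j))$-Lipschitz. Hence $h_j$ oscillates on $3Q_j$ by at most a dimensional constant, which we call $c_n-1$.

*Keep* the index $j$ if $h_j\le N$ throughout $3Q_j$, and *discard* it otherwise. Let $g$ be the sum of the kept bumps. We claim that
$$0\le g\le N\ \text{ everywhere},\qquad g\ge N-c_n\ \text{ outside }H.$$

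If $g(z)>0$, take the last kept $j$ with $\phi_{Q_j}(z)>0$. Then $g(z)\le h_j(z)\le N$.

If $z\notin H$, then $h_J(z)>N\ge g(z)$, so there is a first discarded $j$ with $\phi_{Q_j}(z)>0$. Since $h_j$ exceeds $N$ somewhere in $3Q_j$, we get $g(z)\ge h_{j-1}(z)\ge h_j(z)-1\ge N-c_n$. This proves the claim.

All the cubes are negative, so $\langle g,\omega\rangle\le0$. Thus
$$\omega(\mathbb R^n)\le\int\Big(1-\frac gN\Big)d\omega\le\int\Big(1-\frac gN\Big)d\omega^+\le\omega^+(H)+\frac{c_n}N\|\omega^+\|.\qquad∎$$

## 4. The big piece

**Proposition 3.** *Let $B$ be a ball of radius $r$ with $\mu(B)>0$, supporting a measure $\nu$ as in Theorem B. For every complex measure $\eta$ on $E$ there is a Borel set $G\subset B$ such that*
$$\mu(G)\ge\frac\varepsilon2\mu(B)\qquad\text{and}\qquad\mathcal C^r\eta\lesssim\frac{\|\eta\|}{\mu(B)}\ \text{ on }G.$$

*Proof.* By homogeneity we may assume $\|\eta\|=\mu(B)$. Set
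$$\rho=\mu|_B+|\nu|+|\eta|,\qquad c=\frac{\tau}{3(C_1+2)},\qquad\omega=\operatorname{Re}\nu-c\rho .$$
Then $\|\rho\|\le(C_1+2)\mu(B)$, $\omega(\mathbb R^n)\ge(1-\tau/3)\mu(B)$, and $\omega^+\le|\nu|$.

**Step 1: choosing the vertices.** Apply Lemma 2 to $\omega$ with $N=\lceil3c_nC_1/\tau\rceil$. It gives $|\nu|(H)\ge(1-2\tau/3)\mu(B)$. So the inequality in (T) fails for
$$A=\{y\in B\cap H:\mathcal C^r\nu(y)\le L\},$$
and hence $\mu(A)>\varepsilon\mu(B)$. By the maximal theorem there is $\Lambda\lesssim1$ such that
$$F=\{y\in A:M\rho(y)\le\Lambda\}\quad\text{satisfies}\quad\mu(F)\ge\tfrac34\varepsilon\mu(B).$$

**Step 2: a positive function with the decay of the kernel.** For $y\in F$, let $Q_j(y)$ be the dyadic cube of side $2^j$ containing $y$. Define
$$P_{y,k}=\sum_{j\ge k}2^{-(j-k)\alpha}\,2^{-jm}\,\phi_{Q_j(y)} .$$
The $j$-th bump is at least $1/2$ where $|z-y|\le2^{j-1}$, and vanishes where $|z-y|\ge(1+\sqrt n)2^j$. So the coefficients of the bumps that do not vanish at $z$ have sum $\lesssim w_k(y,z)$. In the other direction, the first $j\ge k$ with $2^{j-1}\ge|z-y|$ contributes $\gtrsim w_k(y,z)$. Every bump in the sum is $2^{-k}$-Lipschitz. Therefore
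$$P_{y,k}\text{ is adapted to }(y,k),\qquad P_{y,k}(z)\gtrsim w_k(y,z).\tag{6}$$

If $Q_j(y)$ is not negative, then $-\langle\phi_{Q_j(y)},\omega\rangle\le0$. If it is negative, then
$$-\langle\phi_{Q_j(y)},\omega\rangle\le2\langle\phi_{Q_j(y)},\rho\rangle\lesssim2^{jm},$$
because $M\rho(y)\le\Lambda$. Summing over $j\ge k$ and recalling that $c\rho=\operatorname{Re}\nu-\omega$, we obtain
$$\langle P_{y,k},\rho\rangle\lesssim|\langle P_{y,k},\nu\rangle|+e_k(y),\qquad e_k(y):=\sum_{\substack{j\ge k\\ Q_j(y)\text{ negative}}}2^{-(j-k)\alpha}.\tag{7}$$
Since $y\in H$, we have $\sum_ke_k(y)\lesssim N$.

**Step 3: pointwise comparison.** For $y\in F$ and $x\in W_k(y)$, put
$$\gamma=\frac{\langle S_x,\rho\rangle}{\langle P_{y,k},\rho\rangle},\qquad\psi_{x,y}=S_x-\gamma P_{y,k}.$$
By (3) and (6), the denominator is positive and $|S_x|\lesssim P_{y,k}$. Hence $|\gamma|\lesssim1$. So $\psi_{x,y}$ is adapted to $(y,k)$, and $\langle\psi_{x,y},\rho\rangle=0$ by construction.

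Using $|\eta|\le\rho$ and then (7),
$$\begin{aligned}|\Theta\eta(x)|&\le|\langle\psi_{x,y},\eta\rangle|+|\gamma|\,\langle P_{y,k},\rho\rangle\\&\lesssim|\langle\psi_{x,y},\eta\rangle|+|\langle\gamma P_{y,k},\nu\rangle|+e_k(y)\\&\le|\langle\psi_{x,y},\eta\rangle|+|\langle\psi_{x,y},\nu\rangle|+|\Theta\nu(x)|+e_k(y).\end{aligned}$$
Take the $L^2(\sigma)$ norm over $\Gamma(y)\cap\{d\le r\}$ and use (2). For $y\in F$ this gives
$$\mathcal C^r\eta(y)\lesssim R(y)+L+N,$$
where
$$R(y)^2=\int_{\Gamma(y)}\big(|\langle\psi_{x,y},\eta\rangle|^2+|\langle\psi_{x,y},\nu\rangle|^2\big)\,d\sigma(x).$$
Lemma 1 gives $\int_FR^2\,d\mu\lesssim\mu(B)$. By Chebyshev's inequality, $R\lesssim1$ on $F$ outside a set of measure at most $\varepsilon\mu(B)/4$. Let $G$ be the rest of $F$. ∎

## 5. Nearby cones

The following estimate is essentially [1, Lemma 4.1]. Our proof moves points towards their nearest points in $E$, an idea that goes back to Kneser's work on parallel sets [11].

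**Lemma 4.** *For $y,y'\in E$ and $t>0$,*
$$\sigma\{x\in\Gamma(y)\setminus\Gamma(y'):d(x)>t\}\lesssim|y-y'|/t.$$

*Proof.* Let $h=|y-y'|>0$. By inner regularity and summation over the scales $2^jt$, it suffices to prove the Lebesgue measure bound $|Z|\lesssim ht^{n-1}$ for every compact set
$$Z\subset\{x\in\Gamma(y)\setminus\Gamma(y'):t<d(x)\le2t\}.$$

Let $a=(1+h/t)^{-1}$. For compact $X\subset\mathbb R^n\setminus E$, let $\Phi X$ be the compact set of all points
$$u=ax+(1-a)z,\qquad x\in X,\quad z\in E,\quad|x-z|=d(x).$$
If $z,z'$ are nearest points to $x,x'$, then expanding $|x-z|^2+|x'-z'|^2\le|x-z'|^2+|x'-z|^2$ gives $(x-x')\cdot(z-z')\ge0$. So the corresponding points satisfy $|u-u'|\ge a|x-x'|$. It follows that $\Phi$ takes disjoint sets to disjoint sets. It also follows that $u\mapsto x$ is a well-defined $a^{-1}$-Lipschitz map of $\Phi X$ onto $X$, whence $|\Phi X|\ge a^n|X|$.

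Next, $d(u)=a\,d(x)$ and $|u-x|=d(x)-d(u)$. The triangle inequality therefore gives
$$|u-y'|-d(u)\ge|x-y'|-d(x),\qquad|u-y|+d(u)\le|x-y|+d(x).\tag{8}$$

Let $q(x)=(|x-y'|-d(x))/d(x)$. On $Z$ we have $1\le q<a^{-1}$. By the first inequality in (8), $q\ge a^{-j}$ on $\Phi^jZ$. Thus $Z\cap\Phi^jZ=\emptyset$ for $j\ge1$, and consequently all the sets $\Phi^jZ$, $j\ge0$, are pairwise disjoint. By the second inequality in (8), they all lie within distance $6t$ of $y$.

For $0\le j\le t/h$ we have $|\Phi^jZ|\ge a^{jn}|Z|\ge e^{-n}|Z|$. Adding these measures gives $(t/h)|Z|\lesssim t^n$. ∎

## 6. Proof of Theorem B

This section is a version of Tolsa's good-$\lambda$ argument [7, Theorem 2.22], as used in [1].

**Step 1: small boundaries.** We recall why, for any $y\in E$ and $R>0$, some $B(y,r)$ with $R\le r\le3R/2$ has $36$-small boundary. Let $\pi$ be the image of $\mu|_{B(y,3R)}$ under $z\mapsto|z-y|$. By the weak maximal inequality on the line, every $r$ outside a set of length at most $R/4$ satisfies
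$$\pi\big((r-h,r+h)\big)\le24h\|\pi\|/R\qquad\text{for all }h>0.$$
Choose such an $r\in[R,3R/2]$ and take $h=tr$ with $0<t\le1$. Since $B(y,2r)\subset B(y,3R)\subset B(y,3r)$, the assertion follows.

**Step 2: a local bound.** Fix a bounded function $f$ with bounded support. We claim that every regular ball $B$, of radius $r$, contains a Borel set $G_B$ with
$$\mu(G_B)\ge\tfrac\varepsilon2\mu(B),\qquad\mathcal C^rf\lesssim Mf\ \text{ on }G_B.\tag{9}$$
If $\mu(B)=0$, take $G_B=\emptyset$. Otherwise apply Proposition 3 to $\eta=f1_{2B}\,\mu$. For $y\in B$ we have $2B\subset B(y,3r)\subset10B$, so $\|\eta\|\le b\,\mu(B)Mf(y)$. The remaining part $f1_{E\setminus2B}$ vanishes on $B(y,r)$, so (5) applies to it. This proves (9).

By (4) and (5), we also have
$$\mathcal Cf(y)\lesssim\|f\|_{L^1(\mu)}\operatorname{dist}(y,\operatorname{spt}f)^{-m}\qquad(y\notin\operatorname{spt}f).\tag{10}$$

**Step 3: the good-$\lambda$ inequality.** Let $D=250^n$ and $\theta=\varepsilon/(4D)$. We show that there is $C_*\lesssim1$ with
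$$\mu\{\mathcal Cf>\lambda+C_*Mf\}\le(1-\theta)\,\mu\{\mathcal Cf>\lambda\}\qquad(\lambda>0).\tag{11}$$
The set $\Omega=\{\mathcal Cf>\lambda\}$ is open in $E$. By (10) it is bounded, so it has finite measure. It suffices to find a subset of $\Omega$ of measure at least $\theta\mu(\Omega)$ on which $\mathcal Cf\le\lambda+C_*Mf$.

*Suppose first that $\Omega=E$.* Then $E$ is bounded, and by Step 1 it is a regular ball $B$ of some radius $r\ge\operatorname{diam}E$. On $G_B$, estimates (9) and (4) give $\mathcal Cf\lesssim Mf+r^{-m}\|f\|_{L^1(\mu)}\lesssim Mf$, as required.

*Suppose now that $\Omega\ne E$.* Put $\delta(y)=\operatorname{dist}(y,E\setminus\Omega)$. For each $y\in\Omega$, choose $r_y\in[\delta(y)/30,\delta(y)/20]$ so that $B(y,r_y)$ has $36$-small boundary. The $5r$-covering lemma gives countably many of these balls $B_i=B(y_i,r_i)$ that cover $\Omega$, such that the Euclidean balls with centres $y_i$ and radii $r_i/5$ are disjoint.

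If $z\in10B_i$, then $|z-y_i|\le\delta(y_i)/2$. Hence $z\in\Omega$ and $\delta(z)/45\le r_i\le\delta(z)/10$. Comparing volumes of the disjoint Euclidean balls gives
$$\sum_i1_{10B_i}\le D\,1_\Omega .$$
The balls $B_i$ that are not $(10,b)$-doubling therefore have total measure at most $b^{-1}\sum_i\mu(10B_i)\le\mu(\Omega)/2$. The others are regular, and
$$\mu\Big(\bigcup_{B_i\text{ regular}}G_{B_i}\Big)\ge\frac{\varepsilon}{2D}\sum_{B_i\text{ regular}}\mu(B_i)\ge\theta\mu(\Omega).$$

Let $y\in G_{B_i}$, and choose $y'\in E\setminus\Omega$ with $|y-y'|\le31r_i$. The set $V=\{x\in\Gamma(y)\setminus\Gamma(y'):d(x)>r_i\}$ has $\sigma(V)\lesssim1$ by Lemma 4. By (9) and (4),
$$\mathcal Cf(y)\le\mathcal Cf(y')+\mathcal C^{r_i}f(y)+\sigma(V)^{1/2}\sup_{\Gamma(y)}|\Theta f|\le\lambda+C_*Mf(y).$$
This proves (11).

**Step 4: integration.** Let $1<p<\infty$ and $T>0$, and put $u=\min(\mathcal Cf,T)$. By (10) and the growth of $\mu$, we have $u\in L^p(\mu)$. For every $\lambda>0$,
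$$\mu\{u-C_*Mf>\lambda\}\le(1-\theta)\,\mu\{u>\lambda\}.$$
This follows from (11) when $\lambda<T$, and the left side vanishes when $\lambda\ge T$. Integrating against $p\lambda^{p-1}d\lambda$ yields
$$\|u\|_p\le C_*\|Mf\|_p+\|(u-C_*Mf)_+\|_p\le C_*\|Mf\|_p+(1-\theta)^{1/p}\|u\|_p .$$
Absorb the last term and let $T\to\infty$. We obtain
$$\|\mathcal Cf\|_{L^p(\mu)}\le\frac{C_*}{1-(1-\theta)^{1/p}}\|Mf\|_{L^p(\mu)}\lesssim_p\|f\|_{L^p(\mu)}.$$

For general $f\in L^p(\mu)$, apply this to $f_j=f1_{\{z:\,|z|\le j,\ |f(z)|\le j\}}$. Each $S_x$ is bounded and $\mu$-integrable, so it lies in $L^{p'}(\mu)$. Hence $\Theta f_j\to\Theta f$ pointwise, and two applications of Fatou's lemma give the bound for $f$. This proves Theorem B, and with it Theorem A. ∎

**Remark.** When $E$ is bounded, the proof tests only on balls of radius at most $\operatorname{diam}E$ and on $E$ itself. It therefore also gives the variant in [1, Remark 1.7].

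**Sources of ideas.** Subtracting an approximate identity to create cancellation is a device of Coifman and Meyer. Its use with accretive test functions is standard for doubling measures; see Semmes [12] and the solution of the Kato problem [13]. Tolsa [14] used almost orthogonality for non-doubling measures, with a different approximate identity. Our measure $\rho$ extends the change of measure to $|\nu|$ made in [1, 2].
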